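\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\nub}{\bar\nu}
\newcommand{\ot}{\otimes}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Et}{\mathsf{E}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Rigged configurations for the Lie superalgebra $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A19, 17B37, 82B23; Secondary 05E10, 37B15}

\begin{abstract}
We define rigged configurations for $\gl(m|n)$, with one partition for each Dynkin node, and prove
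$X=M$ for all tensor products of Kirillov-Reshetikhin crystals. For the vector representation we
give a direct statistic-preserving bijection with restricted paths. It linearizes the
supersymmetric box-ball system on these paths.
\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations arose in the work of Kerov, Kirillov and Reshetikhin \cite{KKR,KR} as labels
for string solutions of the Bethe equations for $\gl(m)$. They consist of one partition for each
Dynkin node, with an integer attached to each row. The KKR bijection matches them with highest weight
paths and turns the fermionic formula $M$ into the one-dimensional sum $X$. The resulting $X=M$ conjecture
\cite{HKOTY} was proved bijectively for type $A$ in \cite{KSS} and for all nonexceptional affine types
in \cite{OSS2}. The same bijection is the inverse scattering transform of the box-ball system \cite{KOSTY}.

Much of this picture has a counterpart for the Lie superalgebra $\gl(m|n)$. Crystals were constructed
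by Benkart, Kang and Kashiwara \cite{BKK}, and Kirillov-Reshetikhin (KR) crystals by Kwon and Okado
\cite{KO}. Hikami and Inoue \cite{HI} introduced a box-ball system with fermionic balls, which was
extended by Ryan and Solomon \cite{RS}. On the Bethe ansatz side, Volin \cite{V} organized the string
hypothesis on a fat hook. Marboe and Volin \cite{MV} placed the $Q$-functions on a Young diagram, and
completeness of the Wronskian Bethe equations was proved in \cite{CLV}. To our knowledge, the rigged
configurations and the KKR bijection for $\gl(m|n)$ have been missing.

The difficulty is not to evaluate $X$. As a polynomial it is a generalized Kostka polynomial, so
the formula of \cite{KSS} applies. But that formula uses about as many partitions as the highest weight has
rows, and for $n>0$ this number is unbounded. One wants a formula, and an algorithm, on the $m+n-1$
nodes of the superalgebra.

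In this paper we supply both. The new feature is that a row of length $j$ at the odd node acts as
a site carrying the $j$-th fundamental representation of $\gl(n)$. We prove $X=M$ for arbitrary KR
crystals (Theorem \ref{thm:XM}). For the vector representation we construct a statistic-preserving bijection
$\Phi$ by iterating a box removal $\delta$ (Theorem \ref{thm:bij}), and show that it linearizes
the Hikami-Inoue dynamics (Theorem \ref{thm:bbs}). The proofs regard a configuration as a flow on
the Young diagram and its riggings as stacks of arrows, in the spirit of \cite{DF}. This makes
visible the exchange of multiplicities and vacancy numbers under transposition, which is due to
Kirillov; see \cite{KSS} and the particle-hole symmetry of \cite{V}.

We remark that the proof of Theorem \ref{thm:bij} is self-contained, whereas Theorems \ref{thm:XM}
and \ref{thm:bbs} are reduced to the purely even results of \cite{KSS} and \cite{KOSTY}. We give the
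direct algorithm only for the vector representation, and do not treat orthosymplectic superalgebras.

\section{Superalgebra and crystal}

\subsection{Hook partitions}
Fix $m\ge1$ and $n\ge0$. The crystal of the vector representation is the ordered set
\[
B=\{1<2<\cdots<m<\bar n<\cdots<\bar2<\bar1\},
\]
where barred letters are odd and the others are even. Boxes $(i,j)$ of Young diagrams are in matrix
coordinates. The polynomial irreducible $\gl(m|n)$-modules are labeled by the partitions $\la$
with $\la_{m+1}\le n$, called hook partitions \cite{BR}. We put
\[
\beta_j=\max(\la'_j-m,0),
\]
where $\la'$ is the transpose. The highest weight is $(\la_1,\ldots,\la_m\,|\,\beta_1,\ldots,\beta_n)$.

A tableau is a filling by $B$, weakly increasing along rows and columns, in which no even letter
repeats in a column and no odd letter repeats in a row. The generating function of the tableaux of
shape $\la$ is the character $hs_\la$.

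\subsection{KR crystal}
For letters $a,a'$ write $a\prec a'$ if $a<a'$, or if $a=a'$ is odd. The standardization $\st(w)$ of a word
$w$ is the permutation in which, for $k<l$, the $k$-th entry is smaller than the $l$-th exactly when
$w_k\prec w_l$. A Knuth move exchanges two adjacent letters of $w$ when a letter next to the pair lies
between them in $\st(w)$. It commutes with standardization. The shape of $w$ is the Robinson-Schensted
shape of $\st(w)$, with rows measuring decreasing subsequences.

We read a tableau row by row from the top, each row from right to left. A word is the reading word of a
tableau of a given shape if and only if its standardization is the reading word of a standard
tableau of that shape.

For a hook partition $(s^r)$, the KR crystal $B^{r,s}$ is the set of tableaux of this shape; thus $B^{1,1}=B$.
The combinatorial $R$-matrix sends $b\ot b'\in B^{r,s}\ot B^{r',s'}$ to the unique element of
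$B^{r',s'}\ot B^{r,s}$ with a Knuth equivalent word. The local energy $H(b\ot b')$ is minus the number of
boxes below row $\max(r,r')$ in the shape of the word of $b\ot b'$. For $n=0$ these are the usual
notions of type $A$ \cite{SW,Sh}, and for $n>0$ compare \cite{KO}.

\subsection{One-dimensional sums}
Let $\Rb=((s_1^{r_1}),\ldots,(s_L^{r_L}))$ and $B_\Rb=B^{r_1,s_1}\ot\cdots\ot B^{r_L,s_L}$. Set
\[
D(b_1\ot\cdots\ot b_L)=\sum_{k<l}H(b_k\ot b_l^{(k+1)}),
\]
where $b_l^{(k+1)}$ is the result of moving $b_l$ to position $k+1$ by $R$-matrices. The
one-dimensional sums are the coefficients in
\begin{equation}\label{eq:X}
\sum_{b\in B_\Rb}q^{D(b)}e^{\wt(b)}=\sum_\la X(\la,\Rb;q)\,hs_\la .
\end{equation}
The existence of this expansion will be proved along with Theorem \ref{thm:XM}.

On $B^{\ot L}$ we have $H(a\ot a')=-1$ if $a\prec a'$ and $H(a\ot a')=0$ otherwise. Moreover
\begin{equation}\label{eq:D}
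D(b)=\sum_{k=1}^{L-1}(L-k)H(b_k\ot b_{k+1}).
\end{equation}
Give the box $(i,j)$ the color $i$ if $i\le m$, and the color $\bar j$ if $i>m$. We call $b\in B^{\ot L}$ a
\emph{restricted path} of shape $\la$ if $\la$ can be grown through hook partitions by adding boxes
$v_1,\ldots,v_L$ of colors $b_1,\ldots,b_L$. The boxes are determined by $b$. Let $\Path(\la,L)$ be the set of
these paths.

\begin{lemma}\label{lem:order}
For a restricted path and $k<l\le k+2$ the following are equivalent: $b_k\prec b_l$; $v_l$ is in a
lower row than $v_k$; $v_l$ is weakly to the left of $v_k$.
\end{lemma}

\begin{proof}
The box $v_l$ is not weakly northwest of $v_k$. It is not strictly southeast either, since two further
boxes would have to be added between them. So the last two conditions agree. Now $b_k\prec b_l$ compares
rows if at least one of the two letters is even, and columns if both are odd.
\end{proof}

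\section{Rigged configuration and the bijection}

\subsection{The fermionic formula}
Fix $\Rb$ and a hook partition $\la$ with $|\la|=\sum_kr_ks_k$, and put $\bar r_k=\max(r_k-m,0)$. For a
partition $\mu$, let $\ell(\mu)$ be its length and $Q_s(\mu)=\sum_i\min(\mu_i,s)$.

A \emph{configuration} is a sequence of partitions
\[
\nu=(\nu^{(1)},\ldots,\nu^{(m)};\nub^{(1)},\ldots,\nub^{(n-1)})
\]
satisfying the conditions below, where all $\nu^{(a)}$ and $\nub^{(j)}$ not listed are empty:
\begin{equation}\label{eq:size}
\begin{aligned}
|\nu^{(a)}|&=\sum_ks_k\min(r_k,a)-(\la_1+\cdots+\la_a)&&(1\le a\le m),\\
|\nub^{(j)}|&=Q_j(\nu^{(m)})+\sum_k\bar r_k\min(s_k,j)-(\beta_1+\cdots+\beta_j)&&(j\ge1).
\end{aligned}
\end{equation}
The conditions for $j\ge n$ force the parts of $\nu^{(m)}$ to be at most $n$. Let $u^{(a)}_s$ and
$\bar u^{(j)}_t$ be the multiplicities of $s$ in $\nu^{(a)}$ and of $t$ in $\nub^{(j)}$. For $1\le a<m$,
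$1\le j\le n$ and $s,t\ge1$ the vacancy numbers are
\begin{align}
p^{(a)}_s={}&\sum_{k:\,r_k=a}\min(s,s_k)+Q_s(\nu^{(a-1)})-2Q_s(\nu^{(a)})+Q_s(\nu^{(a+1)})\label{eq:p}\\
&-\min(s,\la_a)+\min(s,\la_{a+1}),\nonumber\\
p^{(m)}_s={}&\sum_{k:\,r_k\ge m}\min(s,s_k)+Q_s(\nu^{(m-1)})-Q_s(\nu^{(m)})-\ell(\nub^{(s)})-\min(s,\la_m),\\
\bar p^{(j)}_t={}&u^{(m)}_j+\sum_{k:\,s_k=j}\min(t,\bar r_k)+Q_t(\nub^{(j-1)})-2Q_t(\nub^{(j)})+Q_t(\nub^{(j+1)})\\
&-\min(t,\beta_j)+\min(t,\beta_{j+1}).\nonumber
\end{align}
We call $\nu$ \emph{admissible} if all of them are nonnegative. Its charge is
\[
c(\nu)=-\frac12\Bigl(\sum_kY_k+\sum_{a,s}p^{(a)}_su^{(a)}_s-\sum_{j,t}\bar p^{(j)}_t\bar u^{(j)}_t\Bigr).
\]
Here $Y_k=Q_{s_k}(\nu^{(r_k)})$ if $r_k\le m$, while for $r_k>m$
\[
Y_k=Q_{s_k}(\nu^{(m)})-Q_{\bar r_k}(\nub^{(s_k)})+\sum_l\min(s_k,s_l)\min(\bar r_k,\bar r_l)
-\sum_{j\le s_k}\min(\bar r_k,\beta_j).
\]
Summing over admissible configurations, define
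\begin{equation}\label{eq:M}
M(\la,\Rb;q)=\sum_\nu q^{c(\nu)}\prod_{a,s}\qbin{p^{(a)}_s+u^{(a)}_s}{u^{(a)}_s}_q\;
\prod_{j,t}\qbin{\bar p^{(j)}_t+\bar u^{(j)}_t}{\bar u^{(j)}_t}_{q^{-1}}.
\end{equation}

\begin{theorem}\label{thm:XM}
For every $\Rb$ and every hook partition $\la$ we have $X(\la,\Rb;q)=M(\la,\Rb;q)$.
\end{theorem}

\subsection{Rigged configuration}
A \emph{rigged configuration} $(\nu,J)$ is an admissible $\nu$ with an integer, the rigging,
attached to each row. The rigging lies between $0$ and the vacancy number of the row, and rows of equal
length in one partition are unordered. A row is \emph{singular} if its rigging equals its vacancy number.

Let $|J|$ and $|\bar J|$ be the sums of the riggings in the $\nu^{(a)}$ and in the $\nub^{(j)}$. Put
\[
c(\nu,J)=c(\nu)+|J|-|\bar J|.
\]
Then \eqref{eq:M} is the generating function of $c(\nu,J)$. For $B_\Rb=B^{\ot L}$ we denote the set of rigged
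configurations by $\RC(\la,L)$. In this case $\sum_kY_k=L\,\ell(\nu^{(1)})$.

\begin{example}\label{ex:RC}
Take $\gl(1|2)$, $L=5$ and $\la=(2,2,1)$, so that $\beta=(2,1)$. There are two admissible configurations.
For $\nu=((2,1);\emptyset)$ we have $p^{(1)}_1=2$, $p^{(1)}_2=0$ and $c(\nu)=-6$. For $\nu=((1,1,1);(1))$ we have
$p^{(1)}_1=0$, $\bar p^{(1)}_1=1$ and $c(\nu)=-7$. Thus $M=q^{-6}(1+q+q^2)+q^{-7}(1+q^{-1})$.
\end{example}

\subsection{The bijection from RCs to paths}
In \S\ref{subsec:delta} we attach to $(\nu,J)\in\RC(\la,L)$, $L\ge1$, a letter $\gamma(\nu,J)\in B$ and an element
$\delta(\nu,J)\in\RC(\tilde\la,L-1)$. Here $\tilde\la$ is $\la$ without a corner box of color $\gamma(\nu,J)$. Starting with the
empty path for $L=0$, put
\[
\Phi(\nu,J)=\Phi(\delta(\nu,J))\ot\gamma(\nu,J).
\]
Our main result is the following.

\begin{theorem}\label{thm:bij}
The map $\Phi:\RC(\la,L)\to\Path(\la,L)$ is a bijection, and $D(\Phi(\nu,J))=c(\nu,J)$.
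\end{theorem}

The time evolution $T_h$ of the Hikami-Inoue box-ball system passes the empty carrier
$1^h\in B^{1,h}$ through $b\in B^{\ot L}$ by $R$-matrices. It is defined when the carrier comes out
empty, by $1^h\ot b\mapsto T_h(b)\ot1^h$. This happens whenever $b$ ends with enough letters $1$.

\begin{theorem}\label{thm:bbs}
Let $b\in\Path(\la,L)$ and suppose $T_h(b)$ is defined. Then $T_h(b)\in\Path(\la,L)$. Its rigged
configuration is obtained from that of $b$ by adding $\min(s,h)$ to the rigging of each row of length
$s$ in $\nu^{(1)}$, for every $s$. All partitions and all other riggings are conserved.
\end{theorem}

\section{The bijection}

\subsection{Algorithm $\delta$}\label{subsec:delta}
Put $\ell_0=1$. For $a=1,\ldots,m$ in turn, select a shortest singular row of $\nu^{(a)}$ of length
$\ell_a\ge\ell_{a-1}$. If there is none, stop with $\gamma=a$.

If all $m$ rows have been found, put $s=\ell_m$ and $t_{s-1}=1$. For $j=s,\ldots,n-1$ in turn, select a shortest
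singular row of $\nub^{(j)}$ of length $t_j\ge t_{j-1}$. If there is none, stop with $\gamma=\bar j$. If all of these
are found as well, put $\gamma=\bar n$.

To obtain $\delta(\nu,J)$, remove one box from each selected row. Make the shortened rows singular for
the new vacancy numbers, and keep all other riggings.

\begin{example}
Take the second configuration of Example \ref{ex:RC} with all riggings $0$. The riggings remain $0$, and
the successive steps are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\la&\nu^{(1)}&p^{(1)}_1&\nub^{(1)}&\bar p^{(1)}_1&\gamma\\ \hline
(2,2,1)&(1,1,1)&0&(1)&1&\bar1\\
(2,2)&(1,1)&0&(1)&0&\bar2\\
(2,1)&(1)&1&\emptyset&&1\\
(1,1)&(1)&0&\emptyset&&\bar1\\
(1)&\emptyset&&\emptyset&&1
\end{array}
\]
The path is $1\ot\bar1\ot1\ot\bar2\ot\bar1$. Its energy is $-(4+2+1)=-7$, which is the charge.
\end{example}

\subsection{Configurations as flows}
In this subsection $\Rb$ is arbitrary. Regard the boxes $(i,j)$, $i,j\ge1$, as vertices of a grid. Put
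\[
d(i,j)=\#\{k\mid i\le r_k,\ j\le s_k\}-\chi_\la(i,j),
\]
where $\chi_\la$ is the indicator function of $\la$. A \emph{flow} assigns integers $x(i,j)$ to the edges
$(i,j)\to(i,j+1)$ and $y(i,j)$ to the edges $(i,j)\to(i+1,j)$, almost all zero, such that
\begin{equation}\label{eq:flow}
x(i,j)-x(i,j-1)+y(i,j)-y(i-1,j)=d(i,j).
\end{equation}
Here $x(i,0)=y(0,j)=0$. The unit square with northwest corner $(a,s)$ is called the \emph{cell} $(a,s)$. Set
\[
E_{a,s}=x(a,s)-x(a+1,s),\qquad S_{a,s}=y(a,s)-y(a,s+1),\qquad E_{a,0}=S_{0,s}=0.
\]
A flow is \emph{admissible} if all these numbers are nonnegative. This notion does not involve $m$ or $n$.

\begin{lemma}\label{lem:support}
In an admissible flow $x,y\ge0$, and every edge with positive flow ends at a box of $\la$.
\end{lemma}

\begin{proof}
Each $x$ is a sum of $E$'s and each $y$ is a sum of $S$'s. From an edge with positive flow, follow
such edges as far as possible. At the last vertex $d<0$, so this vertex lies in $\la$. Hence so does every
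vertex northwest of it.
\end{proof}

\begin{lemma}\label{lem:flow}
Admissible configurations correspond bijectively to admissible flows, in such a way that
\[
(S_{a,s},E_{a,s})=(u^{(a)}_s,p^{(a)}_s)\quad(a\le m),\qquad
(E_{m+t,j},S_{m+t,j})=(\bar u^{(j)}_t,\bar p^{(j)}_t)\quad(j\le n).
\]
All other $E$ and $S$ vanish, and $Y_k=\sum_{j\le s_k}y(r_k,j)$.
\end{lemma}

\begin{proof}
For $a\le m$ let $y(a,j)$ be the height of column $j$ of $\nu^{(a)}$. For $t\ge1$ let $x(m+t,j)$ be the height of
column $t$ of $\nub^{(j)}$. Then \eqref{eq:flow} is equivalent to
\begin{align*}
x(a,s)&=\sum_{k:\,r_k\ge a}\min(s,s_k)-\min(s,\la_a)+Q_s(\nu^{(a-1)})-Q_s(\nu^{(a)})\qquad(a\le m),\\
y(m+t,j)&=y(m,j)+\sum_{k:\,s_k\ge j}\min(t,\bar r_k)-\min(t,\beta_j)+Q_t(\nub^{(j-1)})-Q_t(\nub^{(j)}).
\end{align*}
These are almost all zero exactly when \eqref{eq:size} holds. Taking differences gives the vacancy
numbers, and summing over $j$ gives $Y_k$. Conversely, an admissible flow has $x(m+t,j)=0$ for $j\ge n$ by Lemma
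\ref{lem:support}. It therefore comes from a unique admissible configuration.
\end{proof}

\subsection{Riggings as stacks}\label{subsec:stack}
A \emph{state} is an admissible flow together with a stack of tokens in each cell $(a,s)$. The stack consists of $E_{a,s}$
tokens $\Et$ and $S_{a,s}$ tokens $\St$, in some order.

If $a\le m$, the tokens $\St$ represent the rows of length $s$ in $\nu^{(a)}$, and the rigging of a row is the number of
$\Et$'s below it. In a cell $(m+t,j)$, the tokens $\Et$ represent the rows of length $t$ in $\nub^{(j)}$, and the rigging
is the number of $\St$'s below it. By Lemma \ref{lem:flow} this identifies rigged configurations with states.
A singular row exists in a cell exactly when the top token represents a row.

From now on $B_\Rb=B^{\ot L}$. The \emph{removing walk} starts at $(1,1)$. At a vertex $(a,s)$ it inspects the cell $(a,s)$
and acts as follows.
\begin{itemize}
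\item If $\St$ is on top, it moves this token to the top of the cell $(a,s-1)$ and steps south.
\item If $\Et$ is on top, it moves this token to the top of the cell $(a-1,s)$ and steps east.
\item If the stack is empty, it stops.
\end{itemize}
Tokens sent to a cell with an index $0$ are discarded. The flow is decreased by one on each edge
used. A token is always put in a cell that the walk cannot inspect later. So the walk sees only the
original stacks, and every token that it puts down stays on top.

\subsection{Inverse algorithm}
Take a state for $(\tilde\la,L-1)$ and a box $v$ that can be added to $\tilde\la$. The \emph{adding walk} goes from $v$
to $(1,1)$. At a vertex $(i,j)$ with $i,j\ge2$ it takes the top token of the cell $(i-1,j-1)$. In row $1$ it takes a
new token $\Et$, and in column $1$ a new token $\St$.

It steps north with $\St$ and west with $\Et$. It then puts the token on top of the cell whose northwest
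corner it has reached. The flow is increased by one on each edge used. This walk also sees only the original stacks.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:bij}}
Let $(\nu,J)\in\RC(\la,L)$ and $(\tilde\nu,\tilde J)=\delta(\nu,J)$. Put $\alpha=\ell(\nu^{(1)})=y(1,1)$ and
$\tilde\alpha=\ell(\tilde\nu^{(1)})$. We establish five statements.
\begin{enumerate}
\item[(I)] The removing walk stops at a corner $v$ of $\la$.
\item[(II)] It produces a state for $(\la\setminus v,L-1)$. This state is $\delta(\nu,J)$, and $v$ has color $\gamma(\nu,J)$.
\item[(III)] The adding walk is always defined, and the two walks are mutually inverse.
\item[(IV)] $c(\nu,J)-c(\tilde\nu,\tilde J)=-\alpha$ for $L\ge2$.
\item[(V)] If $L\ge2$ and $\Phi(\nu,J)=b_1\ot\cdots\ot b_L$, then $H(b_{L-1}\ot b_L)=\tilde\alpha-\alpha$.
\end{enumerate}
For $L=0$ the only admissible flow is zero, by Lemma \ref{lem:support}. So (I)--(III) show by induction that $\Phi$ is
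a bijection. For $L=1$ we have $\alpha=c=D=0$. By (V), $\sum_kH(b_k\ot b_{k+1})=-\alpha$, and by \eqref{eq:D} this sum is
the increase of $D$ caused by appending $b_L$. With (IV) we get $c=D$. This reduction is the one used in \cite{OSS}.

We shall use one local identity. Put
\[
\partial_{a,s}=\chi_\la(a,s)-\chi_\la(a,s+1)-\chi_\la(a+1,s)+\chi_\la(a+1,s+1).
\]
This number is $1$ if $(a,s)$ is a corner of $\la$, $-1$ if $(a+1,s+1)$ can be added to $\la$, and $0$ otherwise.
Taking the same alternating sum of \eqref{eq:flow} gives
\[
2(E_{a,s}+S_{a,s})-E_{a,s-1}-E_{a,s+1}-S_{a-1,s}-S_{a+1,s}=L\delta_{a1}\delta_{s1}-\partial_{a,s}.
\]
Hence, if the stack in the cell $(a,s)$ is empty, then
\begin{equation}\label{eq:empty}
E_{a,s-1}+E_{a,s+1}+S_{a-1,s}+S_{a+1,s}+L\delta_{a1}\delta_{s1}=\partial_{a,s}.
\end{equation}

\begin{proof}[Proof of (I)]
The walk uses only edges with positive flow, so it stays in $\la$ and stops at some $(a,s)$. If it came
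from the west, then $E_{a,s-1}\ge1$. If it came from the north, then $S_{a-1,s}\ge1$. If it has not moved, then
$L\delta_{a1}\delta_{s1}\ge1$. In each case \eqref{eq:empty} gives $\partial_{a,s}=1$.
\end{proof}

\begin{proof}[Proof of (II)]
Subtracting a unit flow from $(1,1)$ to $v$ gives a flow for $(\la\setminus v,L-1)$. Decreasing $y(a,s)$ transfers one
unit from $S_{a,s}$ to $S_{a,s-1}$. Decreasing $x(a,s)$ transfers one unit from $E_{a,s}$ to $E_{a-1,s}$. So the new numbers
$E$ and $S$ count the tokens in the new stacks, and we have a state.

In a row $a\le m$ the walk goes east until it meets a singular row of $\nu^{(a)}$, and then steps south. If it
stops first, it is at a corner, and $\nu^{(a)}$ has no longer rows by Lemma \ref{lem:support}. Thus it steps south exactly in
the columns $\ell_a$. Below row $m$ the same holds with the directions exchanged. In column $j$ the walk goes south until it meets a
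singular row of $\nub^{(j)}$, and then steps east in row $m+t_j$. Therefore $v$ has color $\gamma$.

A selected row is put on top of the stack for the next smaller length, so it becomes singular. If it had length one, it
ceases to be a row. No token is inserted or removed below any other row, so the other riggings do not change.
\end{proof}

\begin{proof}[Proof of (III)]
Suppose the adding walk at $(a+1,s+1)$ finds the cell $(a,s)$ empty, and apply \eqref{eq:empty} to $\tilde\la$. If the walk has
not moved, then $\partial_{a,s}=-1$, which is impossible. Otherwise $(a+1,s+1)\in\tilde\la$, so $\partial_{a,s}=0$. But the walk
came from the east or the south, so $E_{a,s+1}\ge1$ or $S_{a+1,s}\ge1$. This is again impossible. Hence the adding walk
is defined, and as in (II) it produces a state for $(\tilde\la\cup v,L)$.

Each walk leaves the tokens that it moves on top of the stacks which the other walk inspects. In the state
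produced by the adding walk the cell $v$ is empty, by Lemma \ref{lem:support}, so the removing walk stops at $v$. Thus each walk
retraces the other and returns every token to its place.
\end{proof}

\begin{proof}[Proof of (IV)]
For a stack, count the pairs of an $\Et$ below an $\St$, and subtract the number of pairs of an $\St$ below an $\Et$. Let
$w$ be the sum of these numbers over all cells. By \S\ref{subsec:stack},
\begin{equation}\label{eq:cw}
2c(\nu,J)=w-L\alpha.
\end{equation}
Putting an $\St$ on a stack increases $w$ by the number of $\Et$'s in that stack. Putting an $\Et$ on it decreases $w$ by the number of $\St$'s.

Follow the adding walk from $(\tilde\nu,\tilde J)$, and let $x,y,d,E,S$ refer to this smaller state. Put $N=L-1$ and
$\xi(i,j)=x(i,j)-x(i,j-1)$. Let $\Delta$ denote the change of a function of the vertex in one step.
First evaluate the change of $w$ using the original token numbers. A step north to $(a,j)$ contributes
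\[
E_{a,j}-E_{a,j-1}=\Delta\xi.
\]
A step west to $(i,s)$ contributes, by \eqref{eq:flow},
\[
S_{i-1,s}-S_{i,s}=\Delta\xi-\Delta d.
\]

A correction is needed when a cell first loses a token and later receives one. This happens exactly at the turns of the walk. The
correction is $+1$ for north followed by west, and $-1$ for west followed by north. Let $f=1$ if the first step is west and $f=0$
otherwise. Define $g$ in the same way for the last step. The corrections add up to $g-f$.

The function $d$ equals $0$ at $v$, $-1$ at the intermediate vertices, and $N-1$ at $(1,1)$. So the sum of $\Delta d$ over the west
steps is $Ng-f$. Also $\xi(v)=0$ and $\xi(1,1)=N-1-\tilde\alpha$. Altogether
\[
w-\tilde w=(N-1-\tilde\alpha)-(Ng-f)+(g-f)=(N-1)(1-g)-\tilde\alpha.
\]
Since $\alpha=\tilde\alpha+1-g$, formula \eqref{eq:cw} gives $c(\nu,J)-c(\tilde\nu,\tilde J)=-\alpha$.
\end{proof}

\begin{proof}[Proof of (V)]
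Let two successive removing walks stop at $v$ and then at $\tilde v$. Suppose the first walk begins with a step south, so that
$\alpha-\tilde\alpha=1$. Write $v=(i_0,j_{i_0})$, and for $i<i_0$ let $j_i$ be the column in which this walk leaves row $i$. Thus $j_1=1$.

Its steps east in row $i+1$ leave $\Et$ on top of the cells $(i,s)$ with $j_i\le s<j_{i+1}$. By induction on $i$, the second walk can
leave row $i$ only in a column $\ge j_{i+1}$. To enter row $i_0$ it would therefore have to leave $\la\setminus v$. So $\tilde v$ is in a higher
row than $v$, and $H(b_{L-1}\ot b_L)=-1$ by Lemma \ref{lem:order}.

If the first walk begins with a step east, then $\alpha=\tilde\alpha$. The transposed argument shows that $\tilde v$ is strictly to the
left of $v$, and Lemma \ref{lem:order} gives $H(b_{L-1}\ot b_L)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:XM}}
By Lemma \ref{lem:flow}, $M$ is the following sum over admissible flows:
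\begin{equation}\label{eq:Mflow}
M(\la,\Rb;q)=\sum q^{-\frac12(\sum_kY_k+\sum_{a,s}E_{a,s}S_{a,s})}\prod_{a,s}\qbin{E_{a,s}+S_{a,s}}{S_{a,s}}_q .
\end{equation}
In particular it does not depend on $m$ and $n$.

First let $n=0$ and $m>|\la|$. Write $P^{(a)}_s$ for \eqref{eq:p} without its second line. This is the usual vacancy number. The
theorem of Kirillov, Schilling and Shimozono \cite{KSS}, in the normalization of \cite{HKOTY}, states that $X$ equals
\eqref{eq:M} with $P$ in place of $p$ in the admissibility condition, the charge and the binomials. The next lemma, which is
essentially in \cite{KSS}, compares the two sums.

\begin{lemma}\label{lem:equiv}
All $P^{(a)}_s$ are nonnegative if and only if all $p^{(a)}_s$ are. In that case $u^{(a)}_s=0$ for $s>\la_{a+1}$.
\end{lemma}

\begin{proof}
One direction follows from $P\ge p$. Suppose that all $P^{(a)}_s\ge0$, and put $P^{(a)}_0=0$. For $s\ge1$ we have
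\begin{equation}\label{eq:concave}
2P^{(a)}_s-P^{(a)}_{s-1}-P^{(a)}_{s+1}=\#\{k\mid(r_k,s_k)=(a,s)\}-2u^{(a)}_s+u^{(a-1)}_s+u^{(a+1)}_s.
\end{equation}
We use descending induction on $a$. Assume $u^{(a)}_s=0$ for $s>\la_{a+1}$, which is clear for large $a$.

Then $P^{(a)}_s$, $s\ge\la_{a+1}$, is a concave sequence of nonnegative integers with limit $\la_a-\la_{a+1}$. It increases strictly until it reaches
this limit. Hence $P^{(a)}_s\ge\min(s,\la_a)-\la_{a+1}$ in this range, and so $p^{(a)}_s\ge0$ for all $s$. Moreover $P^{(a)}_s$ is constant for
$s\ge\la_a$. By \eqref{eq:concave}, $u^{(a-1)}_s=0$ for $s>\la_a$, which completes the induction.
\end{proof}

Thus $P^{(a)}_s=p^{(a)}_s$ whenever $u^{(a)}_s>0$, and the theorem holds for a large even alphabet.

We pass to $\gl(m|n)$ by standardization. It commutes with the $R$-matrices and preserves $H$, because both are defined through
Knuth equivalence and shapes. So it preserves $D$. Group the terms on the left of \eqref{eq:X} by standardization. For an even
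alphabet each group sums to a power of $q$ times a fundamental quasisymmetric function. For the alphabet $B$, the same group
sums to the same power of $q$ times the superization of that function.

Superization is linear and sends the Schur function $s_\la$ to $hs_\la$ \cite[\S2.4]{HHLRU}. Hence the left side of \eqref{eq:X}
is $\sum_\la M(\la,\Rb;q)\,hs_\la$, with $M$ given by \eqref{eq:Mflow}. The functions $hs_\la$ are linearly independent for hook
partitions and vanish otherwise. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:bbs}}
For a restricted path $b$, let $\rho(b)$ be the word listing the rows of $v_1,\ldots,v_L$. It is a highest weight path in a large even
alphabet. The removing walk does not involve $m$ or $n$, so $b$ and $\rho(b)$ correspond to the same state. For an even alphabet,
$\delta$ is the usual KKR algorithm by Lemma \ref{lem:equiv}.

By Lemma \ref{lem:order}, any three consecutive letters of $b$ have the same standardization as those of $\rho(b)$. So the same Knuth
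moves apply to both words. A Knuth move keeps $\rho(b)$ a highest weight path, and exchanges the order in which two consecutive boxes
are added. Therefore it keeps $b$ restricted and commutes with $\rho$.

The words of $B^{1,h}$ are the words of length $h$ with no adjacent pair $w_k\prec w_{k+1}$. So the $R$-matrix
$B^{1,h}\ot B\to B\ot B^{1,h}$ consists of Knuth moves in $h+1$ consecutive positions, ending when the last $h$ of them contain no such
pair. This condition is the same for a restricted path and for its image under $\rho$.

Apply this repeatedly to the restricted path $1^hb$, whose image is $1^h\rho(b)$. We find that $T_h(b)$ is restricted and that
$\rho(T_h(b))=T_h(\rho(b))$. Its weight, and hence its shape, is that of $b$.

For highest weight paths in an even alphabet, $T_h$ adds $\min(s,h)$ to the riggings of the rows of length $s$ in $\nu^{(1)}$, and fixes the
configuration and all other riggings \cite{KOSTY}. In terms of states, the flow and all stacks outside the first row are fixed.
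In a cell $(1,s)$, the number of $\Et$'s below each $\St$ grows by $\min(s,h)$. Reading this through \S\ref{subsec:stack} for $\gl(m|n)$
gives the theorem. \qed

\end{document}
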